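\documentclass[11pt,onecolumn]{article}

\usepackage{bm,amsmath,amssymb,amsthm,cite}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Perturbation Analysis of\\ Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal Matching Pursuit (OMP) builds the support of a signal one index at a time. Ding, Chen,
and Gu proved that, under a Restricted Isometry Property (RIP), it locates the $k$ largest entries
of an almost sparse signal even when both the measurements and the sensing matrix are perturbed.
This paper gives a short, self-contained proof of their theorem with all constants unchanged.
Earlier proofs estimate the correct correlations from below and the incorrect ones from above.
Here the two estimates are replaced by one bound on the Euclidean distance between the
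correlation vector and the current error. The same lines yield the sharp threshold
$1/\sqrt{k+1}$ for the isometry constant, which was previously reached by a longer argument. A
variant of the proof also determines the optimal condition for noise with bounded correlations.
\end{abstract}

\section{Introduction}

Sparse recovery seeks a vector $\bm x\in\mathbb C^n$ with few significant entries from the
measurements
\[
\bm y=\bm\Phi\bm x,
\]
where $\bm\Phi\in\mathbb C^{m\times n}$ usually has fewer rows than columns. Orthogonal Matching
Pursuit (OMP) \cite{Pati} is a standard greedy method for this task. Its first $k$ iterations have
been studied through the restricted isometry constant $\delta_{k+1}$ in three settings.

\textbf{No perturbation:} Davenport and Wakin \cite{DW} showed that every $k$-sparse signal is
recovered if $\delta_{k+1}<1/(3\sqrt k)$. The bound was raised to $1/(\sqrt k+1)$ in
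\cite{Maleh,MS,WS}, and to $1/\sqrt{k+1}$ by Mo \cite{Mo}. The last value is sharp \cite{WZL,Mo}.

\textbf{Measurement noise:} When noise is added to $\bm y$, the support is still recovered if the
nonzero entries are large enough \cite{WHC,CW}. Wen, Zhou, Wang, Tang, and Mo \cite{Wen,WenConf}
proved this throughout the range $\delta_{k+1}<1/\sqrt{k+1}$, and their requirement on the entries
was refined in \cite{LFL}.

\textbf{General perturbations:} In the model of Herman and Strohmer \cite{HS}, the algorithm
receives only
\begin{equation}\label{model}
\tilde{\bm y}=\bm\Phi\bm x+\bm b,\qquad \tilde{\bm\Phi}=\bm\Phi+\bm E,
\end{equation}
with $\bm b$ and $\bm E$ unknown. The main theorem of Ding, Chen, and Gu \cite[Th.1]{DCG} gives a
condition under which OMP finds the $k$ largest entries of $\bm x$ from these data, together with
an error bound. Block sparse signals are treated in \cite{LZ}.

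This paper gives a simpler proof of the theorem of Ding, Chen, and Gu. The RIP keeps the vector
of correlations close to the current error, whereas a wrong selection forces these two vectors
apart. One chain of inequalities expresses both facts and covers every iteration. The viewpoint
is borrowed from the analysis of thresholding algorithms \cite{BD,Foucart}.

Section 2 fixes the notation, Section 3 states the results, and Section 4 proves them. Section 5
compares the argument with earlier ones and records what it owes to them. Section 6 concludes.

\section{Background}

\subsection{Orthogonal Matching Pursuit (OMP)}

For an index set $U$, write $\bm u|_U$ for the corresponding entries of a vector and $\bm A_U$
for the corresponding columns of a matrix. The conjugate transpose is $\bm A^*$. Given
$\tilde{\bm y}$ and $\tilde{\bm\Phi}$, OMP starts from $\Lambda^0=\emptyset$, $\bm x^0=\bm 0$
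and performs the following steps for $l=1,2,\ldots$
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
match: & $\bm h^l=\tilde{\bm\Phi}^*(\tilde{\bm y}-\tilde{\bm\Phi}\bm x^{l-1})$;\\
identify: & $\Lambda^l=\Lambda^{l-1}\cup\{j\}$, where $j$ is any maximizer of $|\bm h^l(j)|$;\\
update: & $\bm x^l$ minimizes $\|\tilde{\bm y}-\tilde{\bm\Phi}\bm u\|_2$ subject to
$\supp(\bm u)\subseteq\Lambda^l$.\\
\hline
\end{tabular}
\end{center}
A least squares residual is orthogonal to the columns in use, so $\bm h^l$ vanishes on
$\Lambda^{l-1}$.

\subsection{The Restricted Isometry Property (RIP)}

The restricted isometry constant $\delta_p$ of a matrix $\bm A$ \cite{CT} is the least
$\delta\ge0$ with $\big|\|\bm A\bm u\|_2^2-\|\bm u\|_2^2\big|\le\delta\|\bm u\|_2^2$ for all
$\bm u$ having at most $p$ nonzero entries. For $|U|\le p$, the eigenvalues of the Hermitian
matrix $\bm A_U^*\bm A_U$ thus lie in $[1-\delta_p,1+\delta_p]$. In the spectral norm,
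\begin{equation}\label{rip}
\|\bm A_U^*\bm A_U-\bm I\|_2\le\delta_p,\qquad
\|\bm A_U^*\|_2=\|\bm A_U\|_2\le\sqrt{1+\delta_p}.
\end{equation}
The constants of $\tilde{\bm\Phi}$ are written $\tilde\delta_p$.

\subsection{Assumptions and Notations}

The notation follows \cite{DCG}. Let $1\le k<n$ and $\bm x\ne\bm 0$. Split
$\bm x=\bm x^{(1)}+\bm x^{(2)}$, where $\bm x^{(1)}$ keeps $k$ entries of largest magnitude, and put
\[
S=\supp(\bm x^{(1)}),\quad t_0=\min_{i\in S}|\bm x(i)|,\quad
\beta=\frac{\|\bm x^{(2)}\|_2}{\|\bm x^{(1)}\|_2},\quad
\gamma=\frac{\|\bm x^{(2)}\|_1}{\sqrt k\,\|\bm x^{(1)}\|_2}.
\]
Then $|S|=k$ unless $\bm x$ has fewer than $k$ nonzero entries, a case which is also allowed.
Let $\|\bm A\|_2^{(k)}=\max_{|U|=k}\|\bm A_U\|_2$. The perturbations in (\ref{model}) satisfy
\begin{equation}\label{pert}
\|\bm b\|_2\le\varepsilon_b\|\bm\Phi\bm x\|_2,\qquad
\|\bm E\|_2^{(k)}\le\varepsilon\|\bm\Phi\|_2^{(k)},
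\end{equation}
where $\varepsilon_b\ge0$ and $0\le\varepsilon<1$. The total perturbation is
\begin{equation}\label{total}
\bm e=\tilde{\bm y}-\tilde{\bm\Phi}\bm x^{(1)}=\bm\Phi\bm x^{(2)}-\bm E\bm x^{(1)}+\bm b.
\end{equation}

\section{Contributions}

Theorem 1 is the result of \cite{DCG} for which a new proof is given. Corollary 1 records the
stronger statement that this proof establishes. Theorem 2 is a further application of the method
and plays no part in the proof of Theorem 1. Throughout, OMP is run on $\tilde{\bm y}$ and
$\tilde{\bm\Phi}$.

\medskip
\textbf{Theorem 1} (Ding, Chen, and Gu \cite[Th.1]{DCG})\textbf{:} Assume (\ref{model}) and
(\ref{pert}), and set
\[
\varepsilon_h=\frac{1.23}{1-\varepsilon}
\big(\varepsilon+\varepsilon_b+(1+\varepsilon_b)(\beta+\gamma)\big)\|\bm x^{(1)}\|_2 .
\]
If
\begin{equation}\label{cond}
\tilde\delta_{k+1}<\frac{1}{\sqrt k+1}-\frac{3}{\sqrt k+1}\,\frac{\varepsilon_h}{t_0},
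\end{equation}
then the first $|S|$ iterations of OMP select exactly the indices in $S$, and
\begin{equation}\label{err}
\|\bm x^l-\bm x^{(1)}\|_2\le\frac{\varepsilon_h}{\sqrt{1-\tilde\delta_k}}
\qquad\text{for }|S|\le l\le k.
\end{equation}

\begin{proof}
See Section 4.2.
\end{proof}

\textit{Remark 1:} Condition (\ref{cond}) gives $\tilde\delta_k<1/2$ and $\varepsilon_h<t_0/3$, so
the bound in (\ref{err}) is below $t_0$. Hence no selected coefficient vanishes, and
$\supp(\bm x^{|S|})=S$.

\medskip
\textbf{Corollary 1:} The conclusions of Theorem 1 hold, with $\|\bm e\|_2$ in place of
$\varepsilon_h$, if (\ref{cond}) is replaced by
\begin{equation}\label{sharp}
\sqrt{k+1}\,\tilde\delta_{k+1}+\sqrt{2(1+\tilde\delta_{k+1})}\,\frac{\|\bm e\|_2}{t_0}<1.
\end{equation}

\textit{Remark 2:} For real data, condition (\ref{sharp}) occurs in the proof of
\cite[Th.1]{WenConf}. When $\bm e=\bm 0$ it is Mo's sharp condition \cite{Mo}.

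\medskip
The size of the noise is also commonly measured by its correlations with the columns.

\medskip
\textbf{Theorem 2:} If $\|\tilde{\bm\Phi}^*\bm e\|_\infty\le\eta$ and
\begin{equation}\label{inf}
\sqrt{k+1}\,\tilde\delta_{k+1}+\frac{2\eta}{t_0}<1,
\end{equation}
then the first $|S|$ iterations of OMP select exactly the indices in $S$.

\begin{proof}
See Section 4.3.
\end{proof}

\textit{Remark 3:} Condition (\ref{inf}) matches the worst-case necessary condition of
\cite[Th.4]{Wen}, as explained in Section 5.3.

\section{Proofs}

\subsection{Lemma}

The tail $\bm x^{(2)}$ is handled by a standard inequality of Needell and Tropp
\cite[Prop.3.5]{NT}. We include the usual proof by blocks, so that nothing is left to a citation.

\medskip
\textbf{Lemma 1:} Every $\bm v\in\mathbb C^n$ satisfies
$\|\bm\Phi\bm v\|_2\le\|\bm\Phi\|_2^{(k)}\big(\|\bm v\|_2+\|\bm v\|_1/\sqrt k\big)$.

\begin{proof}
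Write $\bm v=\bm v_0+\bm v_1+\cdots$, where $\bm v_0$ keeps the $k$ largest entries in magnitude,
$\bm v_1$ the next $k$, and so on. For $i\ge1$, the entries of $\bm v_i$ have magnitude at most
$\|\bm v_{i-1}\|_1/k$, so $\|\bm v_i\|_2\le\|\bm v_{i-1}\|_1/\sqrt k$. Now sum
$\|\bm\Phi\bm v_i\|_2\le\|\bm\Phi\|_2^{(k)}\|\bm v_i\|_2$ over $i\ge0$.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
Write $\bm A=\tilde{\bm\Phi}$ and $\delta=\tilde\delta_{k+1}$. Condition (\ref{cond}) reads
$(\sqrt k+1)\delta+3\varepsilon_h/t_0<1$, so $\delta<1/2$.

\medskip
\emph{Perturbation.} Let $M=\|\bm\Phi\|_2^{(k)}$. From $\bm\Phi=\bm A-\bm E$ we get
$M\le\sqrt{1+\delta}+\varepsilon M$, hence $M\le1.23/(1-\varepsilon)$. Lemma 1 gives
$\|\bm\Phi\bm x^{(2)}\|_2\le M(\beta+\gamma)\|\bm x^{(1)}\|_2$. By (\ref{pert}) and (\ref{total}),
\[
\|\bm e\|_2\le M\big((\beta+\gamma)+\varepsilon+\varepsilon_b(1+\beta+\gamma)\big)
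\|\bm x^{(1)}\|_2\le\varepsilon_h .
\]

\emph{Selection.} Suppose that iteration $l\le|S|$ is the first that fails to add a new index of
$S$. Let $s=|S\setminus\Lambda^{l-1}|$, so that $1\le s\le k$, and put
\[
\bm z=\bm x^{(1)}-\bm x^{l-1},\qquad \bm h=\bm h^l=\bm A^*(\bm A\bm z+\bm e).
\]
The vector $\bm z$ is supported in $S$ and agrees with $\bm x$ on $S\setminus\Lambda^{l-1}$, so
$\|\bm z\|_2\ge\sqrt s\,t_0$. Some $j\notin S$ maximizes $|\bm h(j)|$. (If the selected index is in
$\Lambda^{l-1}$, then $\bm h=\bm 0$ and any $j\notin S$ will do.) As $\bm h$ vanishes on
$\Lambda^{l-1}$, it follows that $\|\bm h|_S\|_2\le\sqrt s\,|\bm h(j)|$. With $U=S\cup\{j\}$,
\begin{align}
\|\bm z\|_2
&\le\|(\bm h-\bm z)|_S\|_2+\sqrt s\,|\bm h(j)|
&&\text{(triangle inequality)}\nonumber\\
&\le\sqrt{s+1}\,\|(\bm h-\bm z)|_U\|_2
&&\text{(Cauchy--Schwarz, $\bm z(j)=0$)}\nonumber\\
&=\sqrt{s+1}\,\|(\bm A_U^*\bm A_U-\bm I)\bm z|_U+\bm A_U^*\bm e\|_2\nonumber\\
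&\le\sqrt{s+1}\,\big(\delta\|\bm z\|_2+\sqrt{1+\delta}\,\|\bm e\|_2\big)
&&\text{(by (\ref{rip}))}.\label{chain}
\end{align}
Divide by $\|\bm z\|_2\ge\sqrt s\,t_0$ and use $s\le k$ and $(s+1)/s\le2$:
\begin{equation}\label{fail}
1\le\sqrt{k+1}\,\delta+\sqrt{2(1+\delta)}\,\frac{\|\bm e\|_2}{t_0}.
\end{equation}
The right side is at most $(\sqrt k+1)\delta+3\varepsilon_h/t_0<1$, a contradiction.

\medskip
\emph{Error.} For $|S|\le l\le k$ we have $S\subseteq\Lambda^l$, so
$\bm A(\bm x^l-\bm x^{(1)})$ is the orthogonal projection of $\bm e$ onto the range of
$\bm A_{\Lambda^l}$. Since $|\Lambda^l|\le k$, this gives
$\sqrt{1-\tilde\delta_k}\,\|\bm x^l-\bm x^{(1)}\|_2\le\|\bm e\|_2\le\varepsilon_h$.
\end{proof}

Inequality (\ref{fail}) was derived without (\ref{cond}), and it is the negation of (\ref{sharp}).
The last two parts therefore prove Corollary 1 as well.

\subsection{Proof of Theorem 2}

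\begin{proof}
Consider a first failure and keep the notation of the selection step above. Put
$\Lambda=\Lambda^{l-1}$, $T=S\setminus\Lambda$, $t=\|\bm z|_T\|_2/\sqrt s$, and
$\bm w=(\bm A^*\bm A-\bm I)\bm z$. Then $\|\bm h-\bm z-\bm w\|_\infty\le\eta$, and (\ref{inf}) gives
$2\delta^2<1$ and $t\ge t_0>2\eta$.

For $i\in\Lambda$ we have $\bm h(i)=0$, so
$|\bm z(i)|^2\le2|\bm w(i)|^2+2\eta^2\le2|\bm w(i)|^2+t^2/2$. By (\ref{rip}),
\[
\|\bm w|_U\|_2^2\le\delta^2\|\bm z\|_2^2
\le\|\bm w|_\Lambda\|_2^2+\delta^2t^2\Big(s+\frac{k-s}{2}\Big).
\]
Cancelling $\|\bm w|_\Lambda\|_2^2$ and using $1/2\le s/(s+1)$, we obtain
\[
(s+1)\,\|\bm w|_{T\cup\{j\}}\|_2^2\le s(k+1)\,\delta^2t^2 .
\]
For $i\in T$ we have
$|\bm z(i)|\le|\bm w(i)|+|\bm h(j)|+\eta\le|\bm w(i)|+|\bm w(j)|+2\eta$. The first two steps of
(\ref{chain}) now give
\begin{align*}
\sqrt s\,t&\le\|\bm w|_T\|_2+\sqrt s\,|\bm w(j)|+2\sqrt s\,\eta\\
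&\le\sqrt{s+1}\,\|\bm w|_{T\cup\{j\}}\|_2+2\sqrt s\,\eta
\le\sqrt s\,\big(\sqrt{k+1}\,\delta t+2\eta\big).
\end{align*}
Thus $1\le\sqrt{k+1}\,\delta+2\eta/t_0$, contrary to (\ref{inf}).
\end{proof}

\section{Related Works}

This section compares the three results with their closest predecessors.

\subsection{Theorem 1 and \cite[Th.1]{DCG}}

The original proof follows the two-sided scheme of Mo and Shen \cite{MS}. It first converts
(\ref{cond}) into a family of conditions, one for each iteration. It bounds the best correct
correlation from below by estimating an auxiliary inner product in two ways. It bounds each
incorrect correlation from above by the restricted orthogonality lemma \cite[Lemma 2.1]{Candes}.
Finally, it compares the two bounds. The shortest noisy version of this scheme that we know is
Maleh's \cite[Th.2]{Maleh}, which aims at an error bound and does not state a support guarantee.
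It too needs a lower estimate, an upper estimate, and their comparison.

In Section 4.2, all of this is replaced by (\ref{chain}) and one division. The two-sided scheme
pays the error $\delta\|\bm z\|_2+\sqrt{1+\delta}\,\|\bm e\|_2$ twice, once on $S$ and once at $j$,
which produces the factor $\sqrt k+1$. These two errors are orthogonal components of the single
vector $(\bm h-\bm z)|_U$. Bounding them together removes an estimate and lowers the factor to
$\sqrt{k+1}$.

Several ingredients are inherited. The vectors $\bm e$ and $\bm z$ and the count of the $s$
unselected indices are as in \cite{DCG}. The perturbation and error parts are tidied versions of
the arguments there; writing $\bm e$ as in (\ref{total}) saves one use of Lemma 1. Davenport and
Wakin \cite[Lemma 3.3]{DW} compare $\bm h$ with the unrecovered part of the signal one coordinate
at a time, and so does \cite[Lemma 2]{DCG}. The Euclidean comparison through (\ref{rip}) is
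familiar from thresholding algorithms \cite{BD,Foucart}. In particular, Foucart \cite{Foucart}
merges the errors on the missed indices and on equally many false ones at the cost of a factor
$\sqrt2$. The second line of (\ref{chain}) is a weighted form of that step, with one false index
set against $s$ missed ones.

\subsection{Corollary 1 and \cite[Th.1]{Wen}}

For real data, the selection step of Theorem 1 can also be deduced from \cite[Th.1]{Wen}, which
assumes $t_0>2\|\bm e\|_2/(1-\sqrt{k+1}\,\delta_{k+1})>0$. The work then lies in
\cite[Lemma 1]{Wen}, a lower bound on the gap between the correct and incorrect noiseless
correlations after the selected columns have been projected out. That lemma extends the argument
of Mo \cite{Mo}, which writes a combination of correlations as a difference of two squared norms
using the parameter $(\sqrt{k+1}-1)/\sqrt k$. The noise is estimated separately.

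Chain (\ref{chain}) reaches the same selection condition with no projected matrix, tuned
identity, or separate treatment of the noise, and it applies directly to complex data. The
refinements in \cite{LFL,LZ} use projections and Schur complements. We do not claim to improve
their constants.

\subsection{Theorem 2 and \cite[Th.2, Th.4]{Wen}}

Let $\delta=\delta_{k+1}<1/\sqrt{k+1}$, and let the correlations of the noise with the columns be
bounded by $\eta$. The sufficient condition and the worst-case necessary condition in \cite{Wen}
are, respectively,
\[
t_0>\frac{2\eta}{1-\sqrt{k+1}\,\delta}\left(1+\sqrt{\frac{(1+\delta_2)k}{1-\delta}}\right)
\qquad\text{and}\qquad
t_0\ge\frac{2\eta}{1-\sqrt{k+1}\,\delta}.
\]
The authors ask whether this gap can be closed. Theorem 2 shows that the second condition, with
strict inequality, suffices when OMP is run for $|S|$ iterations. Their sufficient condition also
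covers a stopping rule based on the residual, which Theorem 2 does not address. We know of no
earlier proof of Theorem 2, although we have not been able to check it against the full texts of
\cite{LFL,LZ}.

\section{Conclusion}

If OMP errs for the first time while $s$ indices remain, then its correlation vector, restricted
to the true support and one false index, differs from the current error $\bm z$ by at least
$\|\bm z\|_2/\sqrt{s+1}$. The RIP rules this out when the perturbations are small. This
observation proves the theorem of Ding, Chen, and Gu in full and extends it to the sharp range of
the isometry constant. With one more estimate, it gives the optimal selection condition for noise
with bounded correlations.

\end{document}
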